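\documentclass[a4paper,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\labelenumii}{(\alph{enumii})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}^{\circ}}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\dn}{\partial_{\nu}}

\begin{document}

\title{An indefinite sublinear Robin problem: a short proof of exact multiplicity and of the existence of a component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the problem
\[
-\Delta u=a(x)u^{q},\quad u\geq0\quad\text{in }\Omega,\qquad \dn u=\alpha u\quad\text{on }\bd,
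\]
where $\Omega$ is a smooth bounded domain, $0<q<1$, and $a$ changes sign and has negative integral. Kaufmann, Ramos Quoirin and Umezu described its solution set when the nontrivial solutions of the Dirichlet problem are strongly positive. There is \textit{exactly one} nontrivial solution for $\alpha\leq0$, there are \textit{exactly two} for small $\alpha>0$, and there is no strongly positive solution for large $\alpha$. Under further conditions on $a$, the two branches lie in one component. We give a short, self-contained proof of this theorem. One application of the implicit function theorem produces all large solutions, and a lower bound lets us apply the Leray--Schauder theorem to the problem itself, with no regularization. Three of the original hypotheses on $a$ turn out to be unnecessary.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\[
-\Delta u=a(x)u^{q}\quad\text{in }\Omega,
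\]
on a smooth bounded domain $\Omega\subset\R^{N}$, $N\geq1$, with $0<q<1$ and a sign-changing weight $a\in C(\cl)$. Its nonnegative solutions need not obey the strong maximum principle, and may vanish on open sets. We study how they depend on the parameter $\alpha\in[-\infty,\infty)$ in
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \text{in }\Omega,\\
u\geq0 & \text{in }\Omega,\\
\dn u=\alpha u & \text{on }\bd,
\end{cases}
\leqno{(P_{\alpha})}
\]
where $\nu$ is the outer unit normal and $\alpha=-\infty$ stands for the Dirichlet condition. \textit{Solutions} are strong solutions in $W^{2,r}(\Omega)\subset C^{1}(\cl)$, with $r>N$, and are \textit{nontrivial} if they do not vanish identically. For real $\alpha$, the strongly positive functions form the set
\[
\PP:=\{u\in C^{1}(\cl):u>0\text{ on }\cl\}.
\]
For $\alpha=-\infty$, we write $u\in\PP$ to mean that $u>0$ in $\Omega$ and $u=0>\dn u$ on $\bd$. We shall work with the condition
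\[
\int_{\Omega}a<0\leqno{(\mathbf{A.0})}
\]
and with exponents in
\[
\mathcal{A}_{D}:=\{q\in(0,1):\text{all nontrivial solutions of $(P_{-\infty})$ belong to }\PP\}.
\]

Existence and uniqueness for the Dirichlet and Neumann problems go back to Bandle, Pozio and Tesei \cite{BPT1,BPT2}; see also \cite{DS} and the survey \cite{KRUs}. Kaufmann, Ramos Quoirin and Umezu \cite{KRU0} showed that $\mathcal{A}_{D}=(q_{D},1)$ for some $q_{D}\in[0,1)$ if
\[
\Omega_{+}^{a}:=\{x\in\Omega:a(x)>0\}\ \text{ has finitely many components.}\leqno{(\mathbf{A.1})}
\]
For small $\alpha>0$, Chabrowski and Tintarev \cite{CT} found two nontrivial solutions under $(A.0)$. The larger one behaves like $c_{a}\alpha^{-1/(1-q)}$, where
\[
c_{a}:=\left(\frac{-\int_{\Omega}a}{|\bd|}\right)^{\frac{1}{1-q}}.
\]
The global picture is due to Kaufmann, Ramos Quoirin and Umezu \cite[Theorem 1.5]{KRU1}. We prove it in the following form.

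\begin{theorem}\label{main}
Assume $(A.0)$ and $q\in\mathcal{A}_{D}$. Then $(P_{-\infty})$ and $(P_{0})$ each have exactly one nontrivial solution, denoted by $u_{D}$ and $u_{N}$ respectively, and the following hold.
\begin{enumerate}
\item (Existence and nonexistence) The number
\[
\alpha_{s}:=\sup\{\alpha\in\R:(P_{\alpha})\text{ has a solution in }\PP\}
\]
is positive and finite, and $(P_{\alpha})$ has a solution in $\PP$ for all $\alpha\leq\alpha_{s}$.

\item (Exact multiplicity and limiting behavior) For some $\overline{\alpha}\in(0,\alpha_{s}]$, the nontrivial solutions of $(P_{\alpha})$ are a single function $u_{1,\alpha}\in\PP$ if $\alpha\in(-\infty,0]$, and two functions $u_{1,\alpha}<u_{2,\alpha}$ in $\PP$ if $\alpha\in(0,\overline{\alpha})$. Moreover:
\begin{enumerate}
\item The curves $\mathcal{C}_{0}:\alpha\mapsto u_{1,\alpha}$ on $(-\infty,\overline{\alpha})$ and $\mathcal{C}_{1}:\alpha\mapsto u_{2,\alpha}$ on $(0,\overline{\alpha})$ are $C^{\infty}$ with values in $W^{2,r}(\Omega)$, and $u_{1,\alpha}<u_{1,\beta}$ on $\cl$ for $\alpha<\beta<\overline{\alpha}$.
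\item $u_{1,\alpha}\to u_{D}$ in $H^{1}(\Omega)$ as $\alpha\to-\infty$.
\item $\alpha^{\frac{1}{1-q}}u_{2,\alpha}\to c_{a}$ in $C^{1}(\cl)$, and so $\min_{\cl}u_{2,\alpha}\to\infty$, as $\alpha\to0^{+}$.
\end{enumerate}

\item (Existence of a component) The curves $\mathcal{C}_{0}$ and $\mathcal{C}_{1}$ lie in one component $\mathcal{C}_{\ast}$ of the set of solutions $(\alpha,u)\in\R\times\PP$. This component is closed in $\R\times C^{1}(\cl)$ and contains no point $(\alpha,0)$. It bifurcates from infinity at $\alpha=0$ and at no other real $\alpha$.
\end{enumerate}
\end{theorem}

Bifurcation from infinity at $\alpha$ means that there are $(\alpha_{n},u_{n})\in\mathcal{C}_{\ast}$ with $\alpha_{n}\to\alpha$ and $\|u_{n}\|_{C^{1}(\cl)}\to\infty$.

\begin{rem}
In \cite{KRU1} the theorem also assumes $(A.1)$. The last assertion of (i) is proved there under the condition
\[
\bd\subseteq\partial\Omega_{+}^{a},\leqno{(\mathbf{A.2})}
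\]
and (iii) under $(A.2)$ together with
\[
0\not\equiv a\geq0\ \text{ in a smooth subdomain $D$ with }|\partial D\cap\bd|>0.\leqno{(\mathbf{A.3})}
\]
None of these three conditions is needed here.
\end{rem}

The proof in \cite{KRU1} obtains $\mathcal{C}_{0}$ from a constrained minimization problem. It obtains $\mathcal{C}_{1}$ from a Lyapunov--Schmidt reduction for $\alpha^{1/(1-q)}u$, and exactness from three compactness arguments. For (iii), the nonlinearity is regularized and the a priori bounds are proved again, with the help of a mixed boundary value problem. Global bifurcation theory is then applied from two principal eigenvalues, and Whyburn's limit theorem removes the regularization. The sequel \cite{KRU2} gives finer results for $\alpha\geq0$ under a weaker condition on $q$. Its exactness proof for small $\alpha$ relies on the same reduction and compactness results, and its theorem on the component retains $(A.3)$. We know of no other proof.

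Our argument differs in three places.
\begin{itemize}
\item[(I)] We divide $u$ by its value at one point and treat that value as an unknown. Condition $(A.0)$ then makes the point at infinity a regular zero. The implicit function theorem gives $\mathcal{C}_{1}$, and one blow-up argument shows that it contains every large solution.
\item[(II)] The solutions on $\mathcal{C}_{1}$ are supersolutions for all smaller $\alpha$, so no minimization problem is needed.
\item[(III)] For $\alpha\geq0$, all solutions in $\PP$ lie above $u_{N}$, where $u\mapsto u^{q}$ is smooth. We can therefore continue $(0,u_{N})$ by the Leray--Schauder theorem applied to $(P_{\alpha})$ itself, and by (I) the resulting continuum must reach $\mathcal{C}_{1}$.
\end{itemize}

The remaining ideas are known, and we prove what we need of them. The comparison argument based on $u^{1-q}$ comes from \cite{BPT1,BPT2,DS}. The positivity argument, the use of $u^{q}$ to prove non-degeneracy, the Dirichlet limit and the bound on $\alpha$ follow \cite[Section 2 and Proposition 3.4]{KRU1}. The bound $u\geq u_{N}$ and the dichotomy behind Corollary \ref{exact} appear in \cite[Proposition 3.2]{KRU2}. The normalization in (I), and the change of parameter used for (III), are variants of standard devices in bifurcation and degree theory.

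Section \ref{s2} deals with positivity and comparison. In Section \ref{s3} we construct the two curves and count the solutions. Section \ref{s4} contains the continuation argument and the proof of Theorem \ref{main}.

\subsubsection*{Notation}
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $E:=C^{1}(\cl)$, with norm $\|u\|:=\max_{\cl}|u|+\max_{\cl}|\nabla u|$.
\item $\mathcal{S}:=\{(\alpha,u)\in\R\times\PP:u\text{ solves }(P_{\alpha})\}$. Curves are identified with their graphs in $\R\times E$.
\item $u^{+}:=\max\{u,0\}$. Integrals over $\bd$, and $|\bd|$, refer to surface measure.
\end{itemize}

\section{Positivity and comparison}\label{s2}

From now on we assume $(A.0)$ and $q\in\mathcal{A}_{D}$. We use two classical facts about linear equations.

\medskip\noindent\textbf{(L)} \textit{Solvability and regularity} \cite{ADN,Gr}. For $f\in C(\cl)$ and $g\in E$, the problem $-\Delta y+y=f$ in $\Omega$, $\dn y=g$ on $\bd$ has a unique solution $K(f,g)\in W^{2,r}(\Omega)$. The operator $K$ is bounded into $W^{2,r}(\Omega)$, and hence compact into $E$. Given $\alpha$, the form
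\[
Q(y):=\int_{\Omega}\left(|\nabla y|^{2}+My^{2}\right)-\alpha\int_{\bd}y^{2}
\]
is coercive on $H^{1}(\Omega)$ for large $M$ (if $\alpha=-\infty$, drop the last term and use $H_{0}^{1}(\Omega)$). For such $M$, the weak solution of $(-\Delta+M)y=f$ with the boundary condition of $(P_{\alpha})$ satisfies $\|y\|_{W^{2,r}}\leq C\|f\|_{L^{\infty}}$.

\medskip\noindent\textbf{(MP)} \textit{The strong maximum principle and Hopf's lemma} \cite{Bo,LG}. Let $d\in C(\cl)$ satisfy $\max_{\cl}d\geq0$. Suppose that, near each maximum point, $d$ is of class $W^{2,r}$ and solves $\Delta d+b\cdot\nabla d=cd$, with $b,c$ bounded and $c\geq0$. Suppose also that $\dn d\leq0$ at each maximum point on $\bd$. Then $d$ is constant.

\medskip
The first lemma is the sub-supersolution method. We include the proof because the nonlinearity is not Lipschitz and $\alpha$ may be positive.

\begin{lem}[Lowering the parameter]\label{lower}
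Let $\beta\in\R$ and let $u$ solve $(P_{\beta})$, with $u\not\equiv0$ in $\Omega_{+}^{a}$. For every $\alpha\in[-\infty,\beta]$, the problem $(P_{\alpha})$ has a solution $z\leq u$ with $z\not\equiv0$ in $\Omega_{+}^{a}$.
\end{lem}

\begin{proof}
Choose a closed ball $\overline{B}_{\rho}(x_{0})\subset\Omega$ on which $a>0$ and $u>0$. Put $h:=(\rho^{2}-|x-x_{0}|^{2})^{+}$, $m:=3/(1-q)$ and $\underline{u}:=\varepsilon h^{m}\in C_{c}^{2}(\Omega)$. For small $\varepsilon>0$ we have $\underline{u}\leq u$ and
\[
-\Delta\underline{u}\leq2Nm\varepsilon h^{m-1}=2Nm\varepsilon^{1-q}h^{2}\underline{u}^{q}\leq a\underline{u}^{q}\quad\text{in }\Omega.
\]
Let $Ty:=\max\{\underline{u},\min\{y,u\}\}$, and take $M$ as in (L). Schauder's fixed point theorem in $C(\cl)$ gives $z\in W^{2,r}(\Omega)$ that satisfies the boundary condition of $(P_{\alpha})$ and
\[
(-\Delta+M)z=MTz+a(Tz)^{q}.
\]
On $\{z>u\}$ we have $(-\Delta+M)(z-u)=0$. Testing with $\varphi:=(z-u)^{+}$ gives $Q(\varphi)=(\alpha-\beta)\int_{\bd}u\varphi\leq0$, or $Q(\varphi)=0$ if $\alpha=-\infty$. On $\{z<\underline{u}\}$ we have $(-\Delta+M)(\underline{u}-z)\leq0$, which likewise gives $Q((\underline{u}-z)^{+})\leq0$. Hence $\underline{u}\leq z\leq u$, so $Tz=z$ and $z$ solves $(P_{\alpha})$.
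\end{proof}

\begin{lem}[Positivity]\label{pos}
For real $\alpha$, a solution $u$ of $(P_{\alpha})$ with $u\not\equiv0$ in $\Omega_{+}^{a}$ belongs to $\PP$. There is $\alpha_{p}>0$ such that, for $\alpha<\alpha_{p}$, this applies to every nontrivial solution.
\end{lem}

\begin{proof}
Lemma \ref{lower} gives a nontrivial solution $z\leq u$ of $(P_{-\infty})$. Since $q\in\mathcal{A}_{D}$, we get $u\geq z>0$ in $\Omega$. If $u(x)=0$ at some $x\in\bd$, then $0=\dn u(x)\leq\dn z(x)<0$, which is absurd.

By the Poincar\'e and trace inequalities, there is $\alpha_{p}>0$ with $\alpha_{p}\int_{\bd}y^{2}\leq\int_{\Omega}|\nabla y|^{2}$ for all $y\in H^{1}(\Omega)$ vanishing in $\Omega_{+}^{a}$. A solution $u$ vanishing in $\Omega_{+}^{a}$ thus satisfies
\[
\int_{\Omega}|\nabla u|^{2}=\int_{\Omega}au^{q+1}+\alpha\int_{\bd}u^{2}\leq\frac{\alpha^{+}}{\alpha_{p}}\int_{\Omega}|\nabla u|^{2},
\]
and so $u\equiv0$ if $\alpha<\alpha_{p}$.
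\end{proof}

The next two lemmas come from one change of variables. Put $\kappa:=q/(1-q)$. Wherever a solution $u$ of $(P_{\alpha})$ is positive, the function $v:=u^{1-q}$ satisfies
\begin{equation}\label{v}
\Delta v+\kappa\frac{|\nabla v|^{2}}{v}=-(1-q)a\ \text{ in }\Omega,\qquad\dn v=(1-q)\alpha v\ \text{ on }\bd.
\end{equation}
If $u\in\PP$, then $\nabla v\not\equiv0$, because $a\not\equiv0$.

\begin{lem}[Comparison]\label{comp}
Let $-\infty\leq\alpha\leq\min\{0,\beta\}$. If $z$ solves $(P_{\alpha})$ and $u\in\PP$ solves $(P_{\beta})$, then $z\leq u$.
\end{lem}

\begin{proof}
Put $\zeta:=z^{1-q}$, $v:=u^{1-q}$ and $d:=\zeta-v$, and suppose that $\max d>0$. At a maximum point we have $z>0$. If the point lies on $\bd$, this forces $\alpha$, and so $\beta$, to be real. Hence $u>0$ at every maximum point too. Near such a point, \eqref{v} gives
\begin{equation}\label{d}
\Delta d+\kappa\frac{\nabla(\zeta+v)}{\zeta}\cdot\nabla d=\kappa\frac{|\nabla v|^{2}}{\zeta v}\,d.
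\end{equation}
At a maximum point on $\bd$ we have $\dn d=(1-q)(\alpha\zeta-\beta v)\leq(1-q)\alpha d\leq0$. By (MP), $d$ is a positive constant. Then \eqref{d} holds throughout $\Omega$ and gives $\nabla v\equiv0$, a contradiction.
\end{proof}

\begin{lem}[Non-degeneracy]\label{lin}
Let $(\alpha,u)\in\mathcal{S}$ with $\alpha\leq0$, and let $\phi\in W^{2,r}(\Omega)$ satisfy
\[
-\Delta\phi=qau^{q-1}\phi\ \text{ in }\Omega,\qquad\dn\phi-\alpha\phi\geq0\ \text{ on }\bd.
\]
Then either $\phi>0$ on $\cl$ or $\phi\equiv0$.
\end{lem}

\begin{proof}
The function $d:=-u^{-q}\phi$ satisfies the linearization of \eqref{v}, which is \eqref{d} with $\zeta=v=u^{1-q}$. On $\bd$ it satisfies
\[
\dn d=(1-q)\alpha d-u^{-q}(\dn\phi-\alpha\phi)\leq(1-q)\alpha d.
\]
If $\phi$ is not positive on $\cl$, then $\max d\geq0$, and $d$ is constant by (MP). As $\nabla v\not\equiv0$, equation \eqref{d} forces $d=0$.
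\end{proof}

\section{The two curves and exact multiplicity}\label{s3}

For real $\alpha$, a nonnegative $u\in E$ solves $(P_{\alpha})$ if and only if
\[
u=\Phi(\alpha,u):=K(u+au^{q},\alpha u).
\]
As a map into $E$, $\Phi$ is continuous and sends bounded sets to relatively compact sets. On the open set $\R\times\PP$ it is $C^{\infty}$ as a map into $W^{2,r}(\Omega)$.

\begin{prop}[Bifurcation from infinity]\label{infty}
\strut
\begin{enumerate}
\item For some $\delta>0$ there is a $C^{\infty}$ map $\alpha\mapsto u_{2,\alpha}$ from $(0,\delta)$ into $W^{2,r}(\Omega)$ such that $(\alpha,u_{2,\alpha})\in\mathcal{S}$, and $\alpha^{\frac{1}{1-q}}u_{2,\alpha}\to c_{a}$ in $E$ as $\alpha\to0^{+}$.
\item If $u_{n}$ solves $(P_{\alpha_{n}})$, with $(\alpha_{n})$ bounded and $\|u_{n}\|\to\infty$, then $\alpha_{n}\to0^{+}$ and $u_{n}=u_{2,\alpha_{n}}$ for large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
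(i) Fix $x_{0}\in\Omega$. Each $u\in\PP$ can be written uniquely as $u=\lambda^{-1/(1-q)}w$ with $\lambda>0$ and $w(x_{0})=1$. In these variables $(P_{\alpha})$ reads
\begin{equation}\label{w}
-\Delta w=\lambda aw^{q}\ \text{ in }\Omega,\qquad\dn w=\alpha w\ \text{ on }\bd,\qquad w(x_{0})=1.
\end{equation}
We allow all real $\lambda$. The solutions of \eqref{w} are then the zeros of the $C^{\infty}$ map
\[
G:\R^{2}\times\PP\to E\times\R,\qquad G(\alpha,\lambda,w):=\bigl(w-K(w+\lambda aw^{q},\alpha w),\ w(x_{0})-1\bigr).
\]
One zero is $(0,0,1)$. The derivative there with respect to $(\lambda,w)$ is
\[
(\mu,\phi)\mapsto\bigl(\phi-K(\phi+\mu a,0),\ \phi(x_{0})\bigr),
\]
a compact perturbation of the isomorphism $(\mu,\phi)\mapsto(\phi,\mu)$. An element of its kernel satisfies $-\Delta\phi=\mu a$, $\dn\phi=0$ and $\phi(x_{0})=0$. Integration gives $\mu\int_{\Omega}a=0$, so $\mu=0$ by $(A.0)$, and then $\phi=0$. The derivative is therefore invertible.

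By the implicit function theorem, the zeros of $G$ near $(0,0,1)$ form a $C^{\infty}$ curve $(\alpha,\lambda(\alpha),w(\alpha))$, $|\alpha|<\delta$. Since $w=K(w+\lambda aw^{q},\alpha w)$, the map $w(\cdot)$ is also $C^{\infty}$ into $W^{2,r}(\Omega)$. Integrating \eqref{w}, we find
\[
\alpha=\lambda(\alpha)\,\frac{-\int_{\Omega}aw(\alpha)^{q}}{\int_{\bd}w(\alpha)},
\]
and the fraction tends to $c_{a}^{1-q}>0$ as $\alpha\to0$. After reducing $\delta$, the numbers $\lambda(\alpha)$ and $\alpha$ have the same sign, and $u_{2,\alpha}:=\lambda(\alpha)^{-1/(1-q)}w(\alpha)$ has the stated properties.

(ii) The functions $y_{n}:=u_{n}/\|u_{n}\|$ satisfy
\[
y_{n}=K\bigl(y_{n}+\|u_{n}\|^{q-1}ay_{n}^{q},\ \alpha_{n}y_{n}\bigr),
\]
so $(\alpha_{n},y_{n})$ is relatively compact in $\R\times E$. Any limit point $(\alpha,y)$ satisfies $y\geq0$, $\|y\|=1$, $\Delta y=0$ and $\dn y=\alpha y$. Since $\alpha y$ has one sign on $\bd$ and $\int_{\bd}\dn y=0$, we have $\dn y=0$. Hence $y\equiv1$ and $\alpha=0$. Thus $(\alpha_{n},y_{n})\to(0,1)$, and for large $n$ the points
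\[
\bigl(\alpha_{n},\ u_{n}(x_{0})^{q-1},\ u_{n}/u_{n}(x_{0})\bigr)
\]
are zeros of $G$ that tend to $(0,0,1)$. They eventually lie on the curve found in (i), with $\lambda>0$. This means that $\alpha_{n}>0$ and $u_{n}=u_{2,\alpha_{n}}$.
\end{proof}

\begin{prop}[The increasing curve]\label{curve}
For each $\alpha\in[-\infty,0]$, the problem $(P_{\alpha})$ has exactly one nontrivial solution $u_{1,\alpha}$, and it lies in $\PP$. Write $u_{D}:=u_{1,-\infty}$ and $u_{N}:=u_{1,0}$. Then:
\begin{enumerate}
\item $I-\Phi_{u}(\alpha,u_{1,\alpha})$ is invertible on $E$ for every real $\alpha\leq0$.
\item For some $\delta'>0$, the map $\alpha\mapsto u_{1,\alpha}$ extends to a curve in $\mathcal{S}$ that is $C^{\infty}$ from $(-\infty,\delta')$ into $W^{2,r}(\Omega)$, with $\partial_{\alpha}u_{1,\alpha}>0$ on $\cl$. This curve contains all points of $\mathcal{S}$ near $(0,u_{N})$.
\item $u_{1,\alpha}\to u_{D}$ in $H^{1}(\Omega)$ as $\alpha\to-\infty$.
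\end{enumerate}
\end{prop}

\begin{proof}
Existence follows from Lemma \ref{lower} with $u=u_{2,\beta}$, for any $\beta\in(0,\delta)$. Every nontrivial solution lies in $\PP$, by Lemma \ref{pos} or, for $\alpha=-\infty$, by hypothesis. Uniqueness then follows from Lemma \ref{comp}.

(i) The operator $\Phi_{u}(\alpha,u_{1,\alpha})$ is compact. If $\phi=\Phi_{u}(\alpha,u_{1,\alpha})\phi$, then Lemma \ref{lin} applies to both $\phi$ and $-\phi$, so $\phi=0$.

(ii) By (i) and the implicit function theorem, $\mathcal{S}$ is a $C^{\infty}$ graph over $\alpha$ near each point $(\alpha,u_{1,\alpha})$ with $\alpha\leq0$. By uniqueness these graphs form one curve, which continues beyond $\alpha=0$. It is $C^{\infty}$ into $W^{2,r}(\Omega)$ because $u_{1,\alpha}=\Phi(\alpha,u_{1,\alpha})$. The derivative $\phi:=\partial_{\alpha}u_{1,\alpha}$ solves the equation in Lemma \ref{lin}, with $\dn\phi-\alpha\phi=u_{1,\alpha}>0$. Hence $\phi>0$ on $\cl$ for $\alpha\leq0$, and by continuity also for small $\alpha>0$.

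(iii) By (ii) and Lemma \ref{comp}, $u_{1,\alpha}$ decreases pointwise to some $u_{\ast}\geq u_{D}$ as $\alpha\to-\infty$. For $\alpha<0$,
\begin{equation}\label{energy}
\int_{\Omega}|\nabla u_{1,\alpha}|^{2}+|\alpha|\int_{\bd}u_{1,\alpha}^{2}=\int_{\Omega}au_{1,\alpha}^{q+1}\leq\int_{\Omega}|a|u_{N}^{q+1}.
\end{equation}
So $u_{1,\alpha}\to u_{\ast}$ weakly in $H^{1}(\Omega)$, and $u_{\ast}\in H_{0}^{1}(\Omega)$. By dominated convergence, $u_{\ast}$ is a bounded weak solution of $(P_{-\infty})$. By (L) and uniqueness, $u_{\ast}=u_{D}$. Finally, \eqref{energy} gives
\[
\limsup_{\alpha\to-\infty}\int_{\Omega}|\nabla u_{1,\alpha}|^{2}\leq\int_{\Omega}au_{D}^{q+1}=\int_{\Omega}|\nabla u_{D}|^{2},
\]
so the convergence is strong.
\end{proof}

\begin{lem}[A priori bounds and compactness]\label{bounds}
\strut
\begin{enumerate}
\item If $(\alpha,u)\in\mathcal{S}$ and $\alpha\geq0$, then
\[
u\geq u_{N}\quad\text{and}\quad\alpha\leq A:=\frac{-\int_{\Omega}a}{\int_{\bd}u_{N}^{1-q}}.
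\]
\item $\mathcal{S}$ is closed in $\R\times E$.
\item Let $(\alpha_{n},u_{n})\in\mathcal{S}$, with $(\alpha_{n})$ bounded. Along a subsequence, either $(\alpha_{n},u_{n})$ converges in $\mathcal{S}$, or $\alpha_{n}\to0^{+}$ and $u_{n}=u_{2,\alpha_{n}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma \ref{comp} gives $u\geq u_{N}$, and integrating \eqref{v} gives $\alpha\int_{\bd}u^{1-q}\leq-\int_{\Omega}a$.

(ii) By Lemma \ref{comp}, a limit of points of $\mathcal{S}$ is a solution with $u\geq u_{D}$. It belongs to $\PP$ by Lemma \ref{pos}.

(iii) If $(u_{n})$ is bounded in $E$, use the compactness of $\Phi$ and (ii). Otherwise use Proposition \ref{infty}(ii).
\end{proof}

\begin{cor}[Exact multiplicity]\label{exact}
There is $\overline{\alpha}\in(0,\min\{\delta,\delta'\}]$ such that, for $0<\alpha<\overline{\alpha}$, we have $u_{1,\alpha}<u_{2,\alpha}$ on $\cl$ and $(P_{\alpha})$ has no other nontrivial solution.
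\end{cor}

\begin{proof}
The inequality holds for small $\alpha$ because $u_{1,\alpha}\to u_{N}$ and $\min u_{2,\alpha}\to\infty$. Suppose that $\alpha_{n}\to0^{+}$ and that $(P_{\alpha_{n}})$ has a third nontrivial solution $u_{n}$. By Lemma \ref{pos}, $(\alpha_{n},u_{n})\in\mathcal{S}$ for large $n$. By Lemma \ref{bounds}(iii), a subsequence converges in $\mathcal{S}$, necessarily to $(0,u_{N})$. Proposition \ref{curve}(ii) then gives $u_{n}=u_{1,\alpha_{n}}$ far along this subsequence, a contradiction.
\end{proof}

\section{Continuation and proof of Theorem \ref{main}}\label{s4}

We use the continuation theorem of Leray and Schauder \cite{LS} in its original form; see also \cite{Ma}.

\medskip\noindent\textbf{(LS)} Let $U\subset E$ be bounded and open, and let $\Psi:[0,1]\times\overline{U}\to E$ be continuous with relatively compact range. Suppose that no $\Psi(t,\cdot)$ has a fixed point on $\partial U$, and that $\deg(I-\Psi(0,\cdot),U,0)\neq0$. Then some connected set of solutions of $u=\Psi(t,u)$ meets both $\{0\}\times U$ and $\{1\}\times U$.

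\medskip\noindent The degree is $\pm1$ if $\Psi(0,\cdot)$ has exactly one fixed point $u_{0}$, is $C^{1}$ near it, and $I-\Psi_{u}(0,u_{0})$ is invertible.

\begin{prop}[Joining the two curves]\label{join}
The component $\mathcal{C}_{\ast}$ of $\mathcal{S}$ through $(0,u_{N})$ contains $(\alpha,u_{2,\alpha})$ for all $\alpha\in(0,\delta)$.
\end{prop}

\begin{proof}
For $R>\|u_{N}\|$, set
\[
U:=\bigl\{u\in E:\min u>\tfrac{1}{2}\min u_{N},\ \|u\|<R\bigr\},\qquad\Psi(t,u):=\Phi\bigl(t(R-\|u\|),u\bigr).
\]
Let $u\in\overline{U}$ be a fixed point of $\Psi(t,\cdot)$, and put $\alpha:=t(R-\|u\|)\geq0$. Then $(\alpha,u)\in\mathcal{S}$, so $u\geq u_{N}$ by Lemma \ref{bounds}(i). Also $\|u\|<R$, since $\|u\|=R$ would give $\alpha=0$ and hence $u=u_{N}$. Thus $u\notin\partial U$. The only fixed point of $\Psi(0,\cdot)=\Phi(0,\cdot)$ in $U$ is $u_{N}$, and the degree is $\pm1$ by Proposition \ref{curve}(i).

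The continuous map $(t,u)\mapsto(t(R-\|u\|),u)$ sends the connected set given by (LS) to a connected subset of $\mathcal{S}$ containing $(0,u_{N})$, hence into $\mathcal{C}_{\ast}$. At $t=1$ we obtain a point $(\alpha,u)\in\mathcal{C}_{\ast}$ with
\[
0\leq\alpha=R-\|u\|\leq A.
\]
As $R\to\infty$, these points have bounded $\alpha$ and $\|u\|\to\infty$. By Proposition \ref{infty}(ii), they eventually lie on the curve $(\alpha,u_{2,\alpha})$. That curve is connected, so it is contained in $\mathcal{C}_{\ast}$.
\end{proof}

\begin{rem}
The hypothesis $q\in\mathcal{A}_{D}$ enters Proposition \ref{join} only through the existence of a solution of $(P_{0})$ in $\PP$. Indeed, Lemmas \ref{comp} and \ref{lin} and Proposition \ref{infty} do not use it. So $(A.3)$ is not needed for the connection asserted in \cite[Theorem 1.2(iii)]{KRU2} either.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
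The existence and uniqueness of $u_{D}$ and $u_{N}$ are part of Proposition \ref{curve}.

(i) Proposition \ref{infty}(i) and Lemma \ref{bounds}(i) give $\delta\leq\alpha_{s}\leq A$. Apply Lemma \ref{bounds}(iii) to a sequence in $\mathcal{S}$ with $\alpha_{n}\to\alpha_{s}$. Since $\alpha_{s}>0$, we obtain a solution of $(P_{\alpha_{s}})$ in $\PP$. Lemmas \ref{lower} and \ref{pos} then give one for every real $\alpha\leq\alpha_{s}$, and $u_{D}$ serves for $\alpha=-\infty$.

(ii) This is the content of Propositions \ref{infty}(i) and \ref{curve} and Corollary \ref{exact}.

(iii) The component $\mathcal{C}_{\ast}$ contains $\mathcal{C}_{0}$, which passes through $(0,u_{N})$, and it contains $\mathcal{C}_{1}$ by Proposition \ref{join}. It is closed by Lemma \ref{bounds}(ii). It contains no point $(\alpha,0)$, since it lies in $\R\times\PP$. It bifurcates from infinity at $\alpha=0$ along $\mathcal{C}_{1}$, and at no other real $\alpha$ by Proposition \ref{infty}(ii).
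\end{proof}

\end{document}
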